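\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\em Proof}.\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}
\title{Dirac Hair on Stationary Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Dirac particle outside a non-extreme Kerr-Newman black hole either falls in or
escapes to infinity. The known proofs depend on the explicit geometry, so they
do not decide whether a rotating black hole can carry a self-gravitating Dirac
field. For stationary black holes with non-degenerate horizon, and with no field
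equations imposed on the metric or the electromagnetic potential, we show that
\begin{itemize}
\item if the black hole is static or axisymmetric, then the charge of any Dirac
field in any compact region tends to zero, so there is no Dirac hair;
\item without symmetry, a regular bound state vanishes near the horizon, and
vanishes everywhere if it is analytic or if the exterior is ``null convex'';
\item some such condition is needed: there are smooth stationary black hole
backgrounds with compactly supported bound states.
\end{itemize}
\end{abstract}

\section{Introduction}

A Dirac field of mass $m$ and charge $e$, in a space-time with metric $g$ and
electromagnetic potential $A$, satisfies
\begin{equation}
\gamma^\alpha(\nabla_\alpha-ieA_\alpha)\psi=m\psi .\label{dirac}
\end{equation}
Suppose $g$ and $A$ describe a stationary black hole. A {\em bound state} is a
solution $\psi=e^{-iEt}\phi$ of finite charge, with $E$ real and $\phi$
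independent of $t$. When non-zero bound states are the sources in the Einstein
and Maxwell equations, the black hole is said to have Dirac hair.

Finster, Smoller and Yau \cite{FSY} excluded such hair in spherical symmetry.
With Kamran they showed that there are no bound states on the non-extreme
Kerr-Newman geometry, or on a wider class of metrics in which (\ref{dirac})
separates \cite{FKSY1}. They also proved that on Kerr-Newman the charge in a
compact region tends to zero \cite{FKSY2}. There is later work on scattering
\cite{HN} and on other explicit backgrounds, for example \cite{BC}.

These results leave the no-hair problem open outside spherical symmetry, because
a hairy black hole would have an unknown metric in which nothing need separate.
The problem is a real one. Rotating black holes with scalar hair do exist
\cite{HR,CSR}, and rotating Dirac stars have been found numerically
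\cite{HPRS}. For scalar waves there is a decay theorem on general stationary
black holes, due to Moschidis \cite{Mo}, but it assumes a small ergoregion and
a bound on the energy. We know of no corresponding result for (\ref{dirac}).

Our approach comes from Radford's work on the stationary Maxwell-Dirac equations
in flat space \cite{R1,R2}. He reads the Dirac equation as an algebraic formula
for the potential together with ``reality conditions'' on the spinor alone, and
he obtains asymptotic information by resolving the equations on a spinor dyad
and comparing orders. We use this in both directions. At a horizon, the reality
condition forces the spinor to vanish to all orders, whatever the potential may
be. Inside an ergoregion, we solve the reality condition with a compactly
supported spinor and then read off the potential. With the terms defined in
\S3, the result is as follows.

\medskip

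\noindent{\bf Main Theorem} {\em On a static or axisymmetric black hole, the
charge of any finite-charge Dirac field in any compact region tends to zero as
$t\to\infty$. In particular, there are no non-zero bound states.

\noindent On any stationary black hole, a regular bound state vanishes near the
horizon. It vanishes identically if it is analytic, or if the black hole is null
convex.

\noindent There are stationary black holes with non-zero regular bound states of
compact support.}

\medskip

These statements are theorems 3, 2 and 4 respectively. The first two exclude
Einstein-Dirac-Maxwell hair for static, axisymmetric and analytic non-degenerate
black holes, which are the three settings of the classical uniqueness theorems.
The examples in the third are backgrounds; they do not solve the Einstein or
Maxwell equations.

In \S2 we describe the reality condition and the inversion, and in \S3 the class
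of black holes. The analysis at the horizon is in \S4, decay is proved in \S5,
and the bound states are built in \S6. Some remaining questions are discussed in
\S7. Two computations are placed in appendices.

\section{The Dirac Equation and its Reality Condition}

The signature is $(-+++)$, and
$\gamma^\alpha\gamma^\beta+\gamma^\beta\gamma^\alpha=2g^{\alpha\beta}$. In an
orthonormal frame $e_0,\dots,e_3$, multiplication by $-\gamma^0$ puts
(\ref{dirac}) in the symmetric hyperbolic form
\[ \mathcal{D}\psi=\Big(e_0+\sum_{i=1}^3\alpha_ie_i\Big)\psi+C\psi=0 .\]
The $\alpha_i$ are anticommuting Hermitian involutions and $C$ is a matrix
function. The current is
$j=|\psi|^2e_0+\sum\langle\psi,\alpha_i\psi\rangle e_i$. Because $A$ is real,
every spinor field satisfies
\begin{equation}
\operatorname{div}j=2\re\langle\psi,\mathcal{D}\psi\rangle .\label{div}
\end{equation}
Solutions therefore obey $\operatorname{div}j=0$, in which $A$ does not appear.
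This is the sum of the first two reality conditions of \cite{R2}, and it is the
only one we need.

In one reduction it is also sufficient. In flat space, with null coordinates
$\xi,\eta$ and transverse coordinates $x,w$, there are solutions described by
two complex functions $u,v$ of $(x,\eta)$; see Appendix B. Writing
$eA=a=a_\xi d\xi+a_\eta d\eta+a_xdx$, the Dirac equation becomes
\begin{equation}
\begin{aligned}
R_1&:=(\partial_x+M)v=ia_xv-a_\xi u,\\
R_2&:=(\partial_x-M)u-i\partial_\eta v=ia_xu+a_\eta v,
\end{aligned}\label{red}
\end{equation}
where $M\geq0$ is a constant. Radford's inversion takes the following form.

\begin{lemma}\label{inv}
Suppose $u,v$ are smooth, $\re(\bar uv)\neq0$, and
\begin{equation}
\partial_\eta|v|^2+2\,\partial_x\im(\bar uv)=0.\label{real}
\end{equation}
Then (\ref{red}) holds for exactly one real potential, namely
\begin{equation}
a_x=\frac{\im(\bar uR_1)}{\re(\bar uv)},\qquad
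a_\xi=\frac{ia_xv-R_1}{u},\qquad a_\eta=\frac{R_2-ia_xu}{v}.\label{pot}
\end{equation}
\end{lemma}
\pf The last two formulae restate (\ref{red}). For real $a_x$ they give real
$a_\xi$ and $a_\eta$ precisely when
$\im(\bar uR_1)=a_x\re(\bar uv)=\im(\bar vR_2)$. Finally,
$2\im(\bar uR_1-\bar vR_2)$ is the left side of (\ref{real}).\done

Squaring (\ref{dirac}) shows that the components of a solution satisfy
\begin{equation}
\Box_g\psi=\mathcal{X}\psi,\label{wave}
\end{equation}
where $\Box_g$ is the scalar wave operator and $\mathcal{X}$ is a first order
matrix operator with smooth coefficients. We will combine this with
H\"ormander's theorem.

\medskip

\noindent{\bf Unique Continuation} (see \S\S28.2--28.3 of \cite{Ho}) {\em Let
$P=b^{kl}\partial_k\partial_l$ have smooth real coefficients, and let $H_b$ be
the Hamiltonian field of $b(\zeta)=b^{kl}\zeta_k\zeta_l$. Let $f$ be smooth. At
$x_0$, suppose that $b(df)\neq0$, and that $H_b^2f<0$ for all $\zeta\neq0$ with
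$b=H_bf=0$. If a smooth $\Xi$ satisfies
$|P\Xi|\leq C(|\Xi|+|\partial\Xi|)$ near $x_0$, and vanishes there on
$\{f<f(x_0)\}$, then it vanishes near $x_0$.}

\medskip

The proof rests on an $L^2$ Carleman estimate, which can be summed over an
orthonormal basis. So $\Xi$ may take values in a separable Hilbert space. For
elliptic $P$ every hypersurface qualifies, and a solution on a connected domain
which vanishes on an open set is zero.

\section{Stationary Black Holes}

We work with slices which cross the future horizon. Let $\Sigma$ be a connected
spin 3-manifold with compact non-empty boundary and interior $\Sigma^\circ$. On
$\R\times\Sigma$ take
\[ g=-N^2dt^2+h_{kl}(dx^k+\beta^kdt)(dx^l+\beta^ldt),\]
with $t$ increasing to the future. The lapse $N>0$, the shift $\beta$, the
Riemannian metric $h$ and the real one-form $A$ are independent of $t$ and
smooth up to the boundary.

\begin{definition}\label{bh}
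The pair $(g,A)$ is a {\em stationary black hole} if the following hold.

\noindent(i) Outside a compact set, $\Sigma$ is the exterior of a ball in
$\R^3$, and $g$ tends to the Minkowski metric at infinity.

\noindent(ii) The horizon $\Hor=\R\times\partial\Sigma$ is null, and future
timelike vectors on $\Hor$ point out of $\R\times\Sigma$.

\noindent(iii) Each component of $\Hor$ has a $t$-independent defining function
$r\geq0$ such that, for a constant $\kappa>0$,
\[ F:=g(\nabla r,\nabla r)=2\kappa r+O(r^2),\qquad
\nabla^2r(X,Y)=0\ \mbox{ for }X,Y\in T\Hor .\]
\end{definition}

\begin{definition}\label{axi}
The black hole is {\em axisymmetric} if there is a circle action on $\Sigma$,
with generator $\Phi$, preserving $g$, $A$ and $r$, such that

\noindent(i) the span of $\partial_t$ and $\Phi$ contains a timelike vector at
every point off $\Hor$;

\noindent(ii) on each component of $\Hor$, $\partial_t+\Omega\Phi$ is null for
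some constant $\Omega$.

\noindent The trivial action, $\Phi=0$, is allowed.
\end{definition}

\begin{definition}\label{convex}
The black hole is {\em null convex} if there is a smooth proper function
$f\geq0$ on $\Sigma$, with $f^{-1}(0)=\partial\Sigma$, such that off $\Hor$ the
gradient $\nabla f$ is non-zero and spacelike, and
\[ \nabla^2f(X,X)<0\quad\mbox{for all null $X\neq0$ with }
g(X,\partial_t)=Xf=0 .\]
\end{definition}

The charge of $\psi$ at time $t$ is $Q(t)=\int_\Sigma|\psi|^2dV_h$. A bound
state is a weak solution $e^{-iEt}\phi$ on $\R\times\Sigma^\circ$ with $E$ real
and $\phi\in L^2(\Sigma)$. We call it {\em regular} if $\phi$ is smooth on
$\Sigma$, boundary included.

\medskip

\noindent{\em Remarks}
\begin{itemize}
\item Condition (iii) of definition \ref{bh} is non-degeneracy. It holds on the
horizon of any Killing field $K$ which commutes with $\partial_t$ and has
constant surface gravity $\kappa>0$. To see this, choose $r$ with $\nabla r=K$
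on $\Hor$. Then $\frac12\nabla F=\kappa K$ there, and on $T\Hor$ the form
$\nabla^2r=\nabla K$ is both symmetric and antisymmetric.
\item The case $\Phi=0$ covers every black hole with $\partial_t$ timelike off
$\Hor$, in particular a static exterior. No spatial symmetry is then required.
\item Condition (i) of definition \ref{axi} says that stationary rotating
observers exist down to the horizon. It holds for Kerr-Newman, and for any
metric of the usual circular form whose lapse is positive outside the horizon.
The ergoregion may be of any size.
\item Definition \ref{convex} is a form of the conditional pseudo-convexity of
Ionescu and Klainerman \cite{IK}. The non-extreme Kerr-Newman metric satisfies
it, with $f$ the Boyer-Lindquist radius minus its horizon value. Indeed, along a
null geodesic of zero energy $f''=-\frac12\Delta'\mathcal{K}$ in Mino time. Here
$\Delta'>0$, and Carter's constant $\mathcal{K}$ is positive if $f'=0$ at some
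point.
\end{itemize}

We now resolve the equation near a component $\R\times S$ of $\Hor$. Take a
collar $[0,r_0]\times S$, and write $dV_g=\mu\,dt\,dr\,dS$ with a fixed measure
$dS$. Let $e_0$ be the future unit normal to the slices. Let $e_1$ be the unit
normal to the level surfaces of $r$ within a slice, with $e_1r>0$. The null
directions $e_0\pm e_1$ determine a spinor dyad up to scale, and so a splitting
\[ \psi=q+p,\qquad \alpha_1q=q,\quad\alpha_1p=-p,\]
into outgoing and ingoing parts. We identify the fibres along the $r$-lines
unitarily, preserving this splitting. Then
\begin{equation}
\mathcal{P}:=\mu\mathcal{D}=\varrho\,\partial_t+G\,\partial_r+\mathcal{B}(r),
\qquad G\psi=c_+q-c_-p,\label{collar}
\end{equation}
where $\varrho=\mu/N$, $c_\pm=\mu(e_1r\pm e_0r)$, and $\mathcal{B}(r)$ is a
first order operator on $S$. We have $c_+c_-=\mu^2F$, and $e_0r<0$ on $\Hor$. So
\begin{equation}
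c_->0,\qquad c_+=0,\qquad\partial_rc_+>0\qquad\mbox{at }r=0.\label{signs}
\end{equation}
Integrating (\ref{div}) over $S$ gives, for any smooth $\psi$,
\begin{equation}
\partial_t\int_S\varrho|\psi|^2+\partial_r\int_S\big(c_+|q|^2-c_-|p|^2\big)
=2\re\int_S\langle\psi,\mathcal{P}\psi\rangle .\label{balance}
\end{equation}
The flux into the black hole is thus
$\mathcal{F}(t)=\int_{\partial\Sigma}c_-|p|^2\,dS\geq0$.

\begin{lemma}\label{cauchy}
Data in $C_c^\infty(\Sigma^\circ)$ give a smooth solution on
$[0,\infty)\times\Sigma$, with
\begin{equation}
Q(t)+\int_0^t\mathcal{F}=Q(0).\label{charge}
\end{equation}
The evolution extends to a contraction semigroup on $L^2(\Sigma)$, and every
bound state is an orbit of this semigroup.
\end{lemma}
\pf Attach half-cylinders to $\partial\Sigma$ and extend the coefficients with
bounded propagation speed. Solve the symmetric hyperbolic system and restrict
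the solution to $\Sigma$. It has compact support on each slice, so (\ref{div})
gives (\ref{charge}), and hence the semigroup.

On future causal curves in a collar we have $dr/dt\leq c_+/\varrho\leq Cr$. So a
solution evolved backwards from data in $C_c^\infty(\Sigma^\circ)$ keeps its
support in a compact subset of $\Sigma^\circ$ over any finite time. Pairing with
such solutions shows that weak solutions in $C([0,\infty);L^2)$ are determined
by their data.\done

\section{No Hair at the Horizon}Our first theorem is local. It uses no symmetry of the background other than
stationarity, and the Dirac field may depend on time in any way.

\begin{theorem}\label{local}
Let $\psi$ solve (\ref{dirac}) for all $t\in\R$ on a collar of a stationary black
hole. Suppose $\psi$ and each of its derivatives are bounded there, and $p=0$ on
$\Hor$. Then $\psi=0$ on a smaller collar.
\end{theorem}
{\em Remarks}
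\begin{itemize}
\item The second half of the proof is a Carleman argument of a familiar kind.
For wave equations at non-degenerate horizons such estimates are due to Ionescu
and Klainerman \cite{IK} and Petersen \cite{Pe}. We prove the version we need.
\end{itemize}

\pf We first show that $\psi$ vanishes to infinite order on $\Hor$. Suppose
$\psi=r^n\chi$ for some $n\geq0$, with $\chi$ and its derivatives bounded. The
ingoing part of $\chi$ vanishes on $\Hor$. For $n=0$ this is the hypothesis, and
for $n\geq1$ the coefficient of $r^{n-1}$ in $\mathcal{P}\psi=0$ is $nG\chi$.
Hence $|p|^2=O(r^{2n+2})$, and the coefficient of $r^{2n}$ in (\ref{balance})
reads
\[ \frac{d}{dt}\int_S\varrho|\chi|^2+(2n+1)\int_S(\partial_rc_+)|\chi|^2=0
\qquad\mbox{at }r=0.\]
By (\ref{signs}), the function $I(t)=\int_S\varrho|\chi|^2|_{r=0}$ obeys
$I'\leq-cI$ with $c>0$. It is bounded as $t\to-\infty$, so it is zero. Taylor's
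theorem now lets us replace $n$ by $n+1$. Thus $\psi$ and its derivatives are
$O(r^n)$ for every $n$, uniformly in $t$.

Next, put $s=-\frac12\log r$ and $\hat g=(F/4r^2)g$. Appendix A provides a
$\hat g$-orthonormal frame $\hat e_0,\dots,\hat e_3$, with
$\hat e_1=\hat\nabla s$, in which
\begin{equation}
\hat\nabla^2s=\operatorname{diag}(0,0,1,1)+O(\sqrt r),\qquad
\hat\Box s=2+O(\sqrt r).\label{hess}
\end{equation}
Regard spinors as $\mathbb{C}^4$-valued functions, using a $t$-independent
trivialisation smooth up to $\Hor$, and write
$|\hat\partial\Psi|^2=\sum_\alpha|\hat e_\alpha\Psi|^2$. It is also shown in
Appendix A that $\tilde\psi=\psi/\cosh t$ satisfies
\begin{equation}
|\hat\Box\tilde\psi|\leq C(|\tilde\psi|+|\hat\partial\tilde\psi|).\label{ineq}
\end{equation}

Let $\theta(r)$ be a cut-off, equal to $1$ for $r\leq r_1/2$ and to $0$ for
$r\geq r_1$. For $\tau\geq2$ set $\Psi=e^{\tau s}\theta\tilde\psi$, and
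\[ P_1=\hat\Box+\tau^2,\qquad P_2=\hat e_1+\tfrac12,\qquad
\mathcal{N}^2=\|\hat\partial\Psi\|^2+\tau^2\|\Psi\|^2 .\]
The norms are in $L^2(dV_{\hat g})$. The first step and the factor $1/\cosh t$
make all integrals converge and all boundary terms vanish. Integration by parts
gives
\[ -2\re\langle P_1\Psi,P_2\Psi\rangle=
\int2\hat\nabla^2s(\hat\nabla\Psi,\hat\nabla\bar\Psi)
+(\hat\Box s-1)\big[\tau^2|\Psi|^2-\hat g(\hat\nabla\Psi,\hat\nabla\bar\Psi)\big].\]
By (\ref{hess}), the right side is
$(1+O(\sqrt{r_1}))\mathcal{N}^2-2\|\hat e_1\Psi\|^2$. Fix $r_1$ so small that
the first coefficient is at least $\frac12$. Since
$\|\hat e_1\Psi\|^2\leq2\|P_2\Psi\|^2+\frac12\|\Psi\|^2$, we obtain
\begin{equation}
\|(P_1-2\tau P_2)\Psi\|^2\geq(4\tau^2-8\tau)\|P_2\Psi\|^2+\tau\mathcal{N}^2
-2\tau\|\Psi\|^2\geq\frac\tau2\,\mathcal{N}^2.\label{carl}
\end{equation}
On the other hand,
\[ (P_1-2\tau P_2)\Psi=e^{\tau s}\hat\Box(\theta\tilde\psi)
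+\tau(\hat\Box s-1)\Psi .\]
By (\ref{ineq}) this has norm at most $C\mathcal{N}+Ce^{\tau s_1}$, where $s_1$
is the value of $s$ at $r=r_1/2$ and $C$ is independent of $\tau$. For large
$\tau$, (\ref{carl}) then gives $\|e^{\tau(s-s_1)}\theta\tilde\psi\|\leq C$.
Letting $\tau\to\infty$, we find $\psi=0$ for $r<r_1/2$.\done

\begin{theorem}\label{regular}
On a stationary black hole, every regular bound state vanishes near $\Hor$. It
vanishes identically if it is real analytic on $\Sigma^\circ$, or if the black
hole is null convex.
\end{theorem}
\pf The current is conserved and independent of $t$. So $\mathcal{F}$ equals the
inward flux through any large sphere, which is at most
$C\int_{|x|=R}|\phi|^2$. As $\phi\in L^2$, this tends to zero along a sequence
$R\to\infty$. Hence $p=0$ on $\Hor$ and theorem \ref{local} applies. The
analytic case follows at once.

In the null convex case, (\ref{wave}) is an equation for $\phi$ on $\Sigma$ with
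principal symbol $b=g^{kl}\zeta_k\zeta_l$. Regard $\zeta$ as a space-time
covector and let $X$ be its metric dual. Then
\[ g(X,\partial_t)=0,\quad b=g(X,X),\quad H_bf=2Xf,\quad
H_b^2f=4\nabla^2f(X,X).\]
So unique continuation holds outwards across each level set $\{f=c\}$, $c>0$.
These sets are compact, and $\phi=0$ where $f$ is small. The supremum of those
$c$ for which $\phi=0$ on $\{f<c\}$ is therefore infinite.\done

In particular, no smooth stationary electromagnetic field, however strong or
asymmetric, produces a non-zero regular bound state on the non-extreme
Kerr-Newman metric.

\section{Regularity and Decay}

We will apply theorem \ref{local} to late-time limits of an arbitrary solution.
This requires bounds on derivatives which are uniform in time. At the horizon
they come from the red-shift commutation of Dafermos and Rodnianski \cite{DR},
which we adapt to (\ref{collar}). In this section ``bounded'' means uniformly
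for $t\geq0$.

\begin{lemma}\label{redshift}
Suppose $\partial_t$ is null on $\R\times S$. Let $\psi$ be a smooth solution on
the collar for $t\geq0$. Assume that each $\partial_t^j\psi$ is bounded in
$L^2$, and that each derivative of $\psi$ is bounded on compact subsets of
$(0,r_0]\times S$. Then each derivative of $\psi$ is bounded on the collar.
\end{lemma}
\pf On the horizon $e_0+e_1$ is parallel to $\partial_t$. So the $qq$ block of
the principal symbol of $\mathcal{B}(0)$ vanishes. The off-diagonal blocks are
those of $\mu(\alpha_2e_2+\alpha_3e_3)$, and they are invertible. Hence
$\mathcal{B}(r)$ is elliptic on $S$ for small $r$. By hypothesis, only small $r$
need be considered.

Assume inductively that every $\partial_t^j\psi$ is bounded in $H^{n-1}$ of the
collar. It is enough to bound $\psi$ in $H^n$, since the same argument applies
to $\partial_t^j\psi$. Let $\|\cdot\|$ be the norm of $L^2(S)$. Let
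$\varepsilon(t,r)$ be the sum of these norms over the spatial derivatives of
$\psi$ and $\partial_t\psi$ of order less than $n$, so that
$\int\varepsilon^2dr$ is bounded. Put $\chi=\partial_r^n\psi=q_n+p_n$.

Apply $\partial_r^{n-1}$ to $\mathcal{P}\psi=0$. Ellipticity and (\ref{signs})
give
\[ \|\partial_r^{n-1}\psi\|_{H^1(S)}\leq C(\|G\chi\|+\varepsilon)
\leq C(r\|q_n\|+\|p_n\|+\varepsilon).\]
Applying $\partial_r^n$ instead, we have
\[ \big\|\mathcal{P}\chi+n(\partial_rG)\chi
+n(\partial_r\mathcal{B})\partial_r^{n-1}\psi\big\|\leq C\varepsilon .\]
Since $\partial_rc_+>0$, these two estimates show that, for small $r$ and some
$c>0$,
\[ 2\re\int_S\langle\chi,\mathcal{P}\chi\rangle\leq
-2c\|q_n\|^2+C\|p_n\|^2+C\varepsilon^2 .\]

Choose $\lambda$ so that $\lambda c_-\geq C+c$. Then choose a cut-off
$\theta(r)\geq0$, equal to $1$ near $r=0$, on whose support the last estimate
holds and $\lambda c_+\leq c$. Multiply (\ref{balance}), written for $\chi$, by
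$\theta e^{\lambda r}$ and integrate by parts in $r$. The term at $r=0$ is
$-\int_Sc_-|p_n|^2\leq0$, and the terms containing $\theta'$ are bounded by
hypothesis. We obtain
\[ \frac{d}{dt}\iint\theta e^{\lambda r}\varrho|\chi|^2\leq
-c\iint\theta e^{\lambda r}|\chi|^2+C' .\]
So $\partial_r^n\psi$ is bounded in $L^2$. Finally, for $i=n-1,\dots,0$,
applying $\partial_r^i$ to the equation and using ellipticity gives
\[ \|\partial_r^i\psi\|_{H^{n-i}(S)}\leq
C\|\partial_r^{i+1}\psi\|_{H^{n-i-1}(S)}+C\varepsilon .\]
This bounds $\psi$ in $H^n$ and completes the induction. Sobolev embedding gives
the pointwise bounds.\done

\begin{theorem}\label{decay}
On an axisymmetric black hole, let $\psi$ be the solution with data in
$L^2(\Sigma)$. Then, for every compact $\mathcal{C}\subset\Sigma$,
\[ \lim_{t\to\infty}\int_{\mathcal{C}}|\psi(t)|^2\,dV_h=0 .\]
In particular, every bound state is zero, whether regular or not.
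\end{theorem}
{\em Remarks}
\begin{itemize}
\item The set $\mathcal{C}$ may meet the horizon, and the horizon may have
several components.
\item No decay of $A$ at infinity is assumed, and no relation between $e$, $m$
and the parameters of the black hole.
\end{itemize}

\pf The circle action, or its double cover, lifts to the spinors and commutes
with the evolution. By lemma \ref{cauchy} and density, we may take data in
$C_c^\infty(\Sigma^\circ)$ lying in a single mode,
$\mathcal{L}_\Phi\psi=ik\psi$. Each $\partial_t^j\psi$ has data of the same
kind, and so is bounded in $L^2$.

A non-zero covector annihilating $\partial_t$ and $\Phi$ annihilates a timelike
vector, and is therefore spacelike. So on any compact subset of $\Sigma^\circ$
the matrix $b^{il}=g^{il}+\lambda\Phi^i\Phi^l$ is positive definite for large
$\lambda$. The mode condition expresses $\Phi^i\Phi^l\partial_i\partial_l\psi$
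through derivatives of lower order. Equation (\ref{wave}) thus becomes an
elliptic system,
\begin{equation}
b^{il}\partial_i\partial_l\psi=\mathcal{X}_0\psi+\mathcal{X}_1\partial_t\psi
+N^{-2}\partial_t^2\psi,\label{ell}
\end{equation}
where $\mathcal{X}_0,\mathcal{X}_1$ are first order operators on $\Sigma$. Apply
interior elliptic estimates to all the $\partial_t^j\psi$, gaining one spatial
derivative at each step. This bounds every derivative of $\psi$ on compact
subsets of $\Sigma^\circ$.

Near a component of $\Hor$, pass to coordinates rotating with angular velocity
$\Omega$. The coefficients remain independent of $t$, the new $\partial_t$ is
null on that component, and $\psi$ is merely multiplied by $e^{ik\Omega t}$.
Lemma \ref{redshift} applies. So every derivative of $\psi$ is bounded on
compact subsets of $\Sigma$.

Let $t_n\to\infty$. Along a subsequence, $\psi(t+t_n)$ converges locally in
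$C^\infty(\R\times\Sigma)$ to a solution $\psi_\infty$ in the same mode. Its
derivatives obey the same bounds for all $t\in\R$. By (\ref{charge}) we have
$\int_0^\infty\mathcal{F}<\infty$, so $\psi_\infty$ has no flux through $\Hor$.
By theorem \ref{local}, it vanishes on a collar.

To continue this outwards, let $\Xi=\vartheta*\psi_\infty$, where the
convolution is in $t$ and $\hat\vartheta\in C_c^\infty(\R)$. View $\Xi$ as a
smooth function on $\Sigma^\circ$ with values in the Hilbert space
$L^2(\R,(1+t^2)^{-1}dt;\mathbb{C}^4)$. Choose $\hat\vartheta_1\in C_c^\infty$
equal to $1$ near the support of $\hat\vartheta$. On $\Xi$ and its derivatives,
$\partial_t$ acts as convolution with the Schwartz function $\vartheta_1'$,
which is a bounded operator on this space. So (\ref{ell}) gives, locally,
\[ |b^{il}\partial_i\partial_l\Xi|\leq C(|\Xi|+|\partial\Xi|).\]
As $\Sigma^\circ$ is connected and $\Xi$ vanishes on a collar, unique
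continuation shows that $\Xi=0$. Letting $\vartheta$ tend to a delta function,
we find $\psi_\infty=0$. The sequence $t_n$ was arbitrary, so the charge in
$\mathcal{C}$ tends to zero.

For a bound state this charge is constant, and hence zero.\done

\begin{corollary}
Consider a solution of the Einstein-Dirac-Maxwell equations in which $(g,A)$ is
a stationary black hole and the Dirac fields, of any number, are bound states.
Suppose one of the following holds:
\begin{itemize}
\item the black hole is axisymmetric (this includes the static case);
\item the Dirac fields are regular, and analytic on $\Sigma^\circ$;
\item the Dirac fields are regular, and the black hole is null convex.
\end{itemize}
Then all the Dirac fields vanish, and $(g,A)$ solves the source-free
Einstein-Maxwell equations.
\end{corollary}
\pf Apply theorem \ref{decay} or theorem \ref{regular} to each field, using the
metric and potential of the given solution.\done

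\section{Bound States in an Ergoregion}

One might expect the extra hypotheses in theorem \ref{regular} to be removable,
since the Dirac charge is positive even in an ergoregion. We now show that they
are not.

Passing from one Fourier mode to the next, to make a solution vanish at a finite
distance, is an old device in unique continuation; see Pli\'s \cite{Pl}. For
wave operators, Alinhac and Baouendi \cite{AB} obtain counterexamples with a
complex potential. We need a real potential, so the current must be conserved
exactly while a mode is switched off.

\begin{proposition}\label{slab}
Let $M\geq0$ and $L>0$. Equations (\ref{red}) have a smooth solution
$(u,v)\not\equiv0$ with a smooth real potential $a$, both supported in
$|x|\leq\frac12$. Under $\eta\to\eta+L/2$ the spinor changes sign and $a$ is
unchanged. For any given $j$, the $C^j$ norm of $a$ can be made arbitrarily
small.
\end{proposition}
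\pf We begin with a single mode. For any positive $U(x)$ and any $k>0$,
\begin{equation}
(u,v)=(U,V)e^{-ik\eta},\qquad V=\frac{U'-MU}{k},\qquad
a=\frac{M^2U-U''}{kU}\,d\xi\label{one}
\end{equation}
solves (\ref{red}). So at high frequency a small potential can bend $U$ sharply.

Now take a sum of two modes, with frequencies $k_1\neq k_2$ and arbitrary real
profiles $(U_1,V_1)$, $(U_2,V_2)$. The reality condition (\ref{real}) reduces to
\begin{equation}
W'=(k_2-k_1)V_1V_2,\qquad W=U_2V_1-U_1V_2 .\label{wron}
\end{equation}
It holds if both modes solve (\ref{red}) with the same real potential. Suppose
it holds, and $V_1\neq0$. For a cut-off $\theta(x)$, replace the second profile
by
\begin{equation}
\theta\,(U_2,V_2)+\frac{\theta'W}{(k_2-k_1)V_1^2}\,(U_1,V_1).\label{switch}
\end{equation}
Then $W$ becomes $\theta W$, and $(k_2-k_1)V_1V_2$ becomes
$\theta W'+\theta'W$. So (\ref{wron}) is preserved exactly.

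We next fix the scales. Let $\nu$ be a large integer, and for $n\in\mathbb{Z}$
put
\[ \nu_n=\nu+|n|,\qquad\delta_n=\nu_n^{-2},\qquad
k_n=\frac{2\pi}{L}(2^{\nu_n}+1),\qquad b_n=\nu_n^8\,2^{-\nu_n}.\]
Let $x_0=0$ and $x_{n+1}-x_n=4(\delta_n+\delta_{n+1})$. For large $\nu$, the
limits $x_{\pm\infty}$ lie in $(-\frac12,\frac12)$. The intervals
$J_n=\{|x-x_n|\leq3\delta_n\}$ are disjoint. On $J_n$ prescribe
\[ \log U_n=-\nu_n^3-\lambda_n(x-x_n),\qquad
\log U_{n+1}=-\nu_n^3+\lambda_n'(x-x_n),\]
where $\lambda_n=(M^2+k_nb_n)^{1/2}$ and $\lambda_n'=(M^2+k_{n+1}b_n)^{1/2}$.
Both rates are comparable with $\nu_n^4$. Here and below the constants are
independent of $n$ and $\nu$.

This defines $\log U_n$ on $J_{n-1}$ and on $J_n$. Join the two affine functions
across the gap with a partition of unity at scale $\delta_n$. On the resulting
interval,
\begin{equation}
\log U_n=-\nu_n^3+O(\nu_n^2),\qquad
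\partial_x^j\log U_n=O(\nu_n^{2+2j})\quad(j\geq1).\label{size}
\end{equation}
Let mode $n$ be (\ref{one}) with $U=U_n$ and $k=k_n$. In the gap between
$J_{n-1}$ and $J_n$ we use this mode alone. Its potential is
$O(\nu_n^{8+2j}2^{-\nu_n})$ in $C^j$.

On $J_n$, modes $n$ and $n+1$ solve (\ref{red}) with the same potential,
$-b_nd\xi$. We use their sum, modified by (\ref{switch}) with cut-offs at scale
$\delta_n$. Mode $n+1$ is switched on over $-2\delta_n\leq x-x_n\leq-\delta_n$,
and mode $n$ is switched off over $\delta_n\leq x-x_n\leq2\delta_n$. This gives
a smooth $(u,v)$ on $x_{-\infty}<x<x_\infty$ satisfying (\ref{real}).

It remains to find the potential where the switching occurs. On either interval
$\delta_n/2\leq|x-x_n|\leq3\delta_n$, label the larger mode $1$ and the smaller
mode $2$. Then $U_2/U_1\leq e^{-c\nu_n^2}$, while $V_1/U_1$ is a constant whose
modulus is comparable with $\nu_n^42^{-\nu_n}$. Call a function {\em negligible}
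if its $C^j$ norm is $O(e^{-c'\nu_n^2})$ for every $j$, with some $c'>0$. Each
differentiation, and each factor $U_1/V_1$, costs at most $C2^{\nu_n}$. So,
after division by $U_1e^{-ik_1\eta}$, the four quantities
\[ u,\quad v,\quad R_1,\quad R_2\qquad\mbox{become}\qquad
1,\quad V_1/U_1,\quad b_n,\quad0,\]
up to negligible errors. In particular, $|\re(\bar uv)|\geq2^{-\nu_n}U_1^2$ for
large $\nu$.

Lemma \ref{inv} now supplies a smooth real potential. By (\ref{pot}) it differs
from $-b_nd\xi$ by a negligible term. By uniqueness it equals $-b_nd\xi$
wherever the cut-off is locally constant, so the pieces join smoothly.

By these bounds and (\ref{size}), all derivatives of $u$, $v$ and $a$ tend to
zero as $x\to x_{\pm\infty}$. We extend the three by zero. The $C^j$ norm of $a$
tends to zero as $\nu\to\infty$. Finally, $e^{-ik_nL/2}=-1$ for every $n$, and
(\ref{pot}) is unchanged when $(u,v)$ changes sign.\done

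\begin{theorem}\label{example}
Let $m\geq0$, $e\neq0$ and $E\in\R$. There is a stationary black hole with a
non-zero regular bound state of energy $E$ and compact support in
$\Sigma^\circ$. Outside a compact subset of $\Sigma^\circ$, the metric is the
Schwarzschild metric and $A=0$. The potential can be taken arbitrarily small in
any given $C^j$ norm. If $m=0$ and $E\neq0$, there is such an example with
$A\equiv0$.
\end{theorem}
{\em Remarks}
\begin{itemize}
\item We may take $|E|>m$. In flat space, by contrast, isolated Maxwell-Dirac
systems have no embedded eigenvalues \cite{R2}.
\end{itemize}

\pf Choose $L>0$ with $\sqrt2EL\in2\pi\mathbb{Z}$. Slice the Schwarzschild
exterior as in definition \ref{bh}, with zero shift far from the horizon. In a
ball in that far region, take a neighbourhood of a torus of revolution. Give it
a normal coordinate $x\in(-3,3)$, and angular coordinates $y,z$ of period $L$.
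Modify $N$, $h$ and $\beta$ within this shell so that, for $|x|\leq2$,
\[ g=-dt^2+dx^2+\big(dy-\sqrt2\,\theta(x)\,dt\big)^2+dz^2 .\]
Here $\theta\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. Definition \ref{bh}
still holds. The shift is tangent to the tori, so timelike curves cross the
shell in both directions and no new horizon is created.

For $|x|\leq1$, put $w=t-\sqrt2y$. Then
\begin{equation}
g=dw^2+dx^2+dz^2-dy^2 ,\label{flat}
\end{equation}
and $\partial_t=\partial_w$ is spacelike. Set $\xi=(y+z)/2$ and $\eta=(y-z)/2$.
Take $(u,v)$ and $a$ from proposition \ref{slab}, with $M=\sqrt{m^2+E^2}$. By
Appendix B, for a suitable constant $o\in\mathbb{C}^2$,
\[ \psi=e^{-iEt}\,e^{i\sqrt2Ey}\begin{pmatrix}u\\v\end{pmatrix}\otimes o\]
solves (\ref{dirac}) with $eA=a$.

The potential is periodic in $y$ and $z$, and the components of $\psi$ are
antiperiodic in both. This is what the spin structure of the ball requires,
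because the coordinate frame of the shell makes one full turn along each of the
two circles. So $\psi$ and $A$ are well defined on the shell, and they extend by
zero to the whole black hole.

Finally, suppose $m=0$ and $E\neq0$. Replace $dw$ in (\ref{flat}) by $dw+B$,
where $B=B_\xi d\xi+B_\eta d\eta+B_xdx$ depends only on $(x,\eta)$. By Appendix
B, the same $\psi$ solves the Dirac equation of the new metric, with $A=0$,
provided that
\begin{equation}
\begin{gathered}
c_1\partial_xB_\xi-EB_\xi=a_\xi,\qquad c_2\partial_\eta B_\xi-EB_x=a_x,\\
c_3(\partial_xB_\eta-\partial_\eta B_x)-EB_\eta=a_\eta ,
\end{gathered}\label{KK}
\end{equation}
for certain real non-zero constants $c_i$. We solve these in order on
$|x|\leq1$. The first and third are linear ordinary differential equations in
$x$, for which we take zero data at $x=0$. The second is algebraic. The solution
$B$ is smooth, real and periodic, and it is as small as we please when $a$ is.
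Cut it off in $\frac12<|x|<1$, where $\psi=0$. For small $B$ the slices remain
spacelike, and definition \ref{bh} holds.\done

\section{Discussion}

The proofs in \S\S3--5 use only the symmetric hyperbolic form of the equation,
the identity (\ref{div}) and the wave equation (\ref{wave}). They apply equally
when $m$ is a real function and $A$ is a unitary connection on a vector bundle,
provided these share the assumed symmetries. Magnetic charge and Yang-Mills
fields are therefore covered.

Non-degeneracy cannot be dropped from theorem \ref{decay}, since Schmid
\cite{Sc} found bound states on the extreme Kerr metric. We have also assumed
throughout that $g$ and $A$ are smooth at the horizon. The spherically symmetric
analysis of \cite{FSY} allows weaker behaviour there, and in that respect is not
contained in ours.

For smooth solutions of the full Einstein-Dirac-Maxwell equations which are
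neither axisymmetric, analytic nor null convex, we have shown only that regular
Dirac fields vanish near the horizon. Theorem \ref{example} shows that the Dirac
equation alone cannot exclude hair in this class. Any further argument must use
the other field equations.

\section*{Appendix A: The Conformal Frame at the Horizon}

Write $\hat g=\Lambda^2g$, with $\Lambda^2=F/4r^2$. Let $Z$ be the multiple of
the null vector $e_0-e_1$ with $Zr=1$, and put $Y=\nabla r-FZ$. Then $Yr=0$ and
$g(Y,Y)=-F$. The vectors
\[ \hat e_0=\frac{2r}{F}Y,\qquad\hat e_1=\hat\nabla s=-\frac{2r}{F}\nabla r,
\qquad\hat e_2=\Lambda^{-1}e_2,\qquad\hat e_3=\Lambda^{-1}e_3\]
are $\hat g$-orthonormal. The pair $e_2,e_3$ exists only locally on $S$, but
nothing we use depends on its choice.

\begin{itemize}
\item Since $\hat g(\hat\nabla s,\hat\nabla s)=1$, we have
$\hat\nabla^2s(\hat e_1,\cdot)=0$.
\item On vectors tangent to the level sets of $r$, the conformal transformation
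law gives
\[ \hat\nabla^2s=-\frac{\nabla^2r}{2r}+(\hat e_1\log\Lambda)\,\hat g .\]
Here $\log\Lambda=s+\frac12\log(F/4r)$. Since $\kappa$ is constant and
$\hat e_1$ is tangent to $\Hor$, we have $\hat e_1\log\Lambda=1+O(r)$.
\item The vectors $Y,e_2,e_3$ are tangent to $\Hor$, so $\nabla^2r$ is $O(r)$ on
any pair of them. As $\Lambda^{-1}=O(\sqrt r)$, the term $\nabla^2r/2r$
contributes $O(\sqrt r)$ to every entry except the $00$ entry.
\item From $\nabla^2r(\nabla r,\cdot)=\frac12dF$ we find
\[ \nabla^2r(Y,Y)=\tfrac12(\nabla r)F-F\,ZF+O(r^2)=-\kappa F+O(r^2).\]
So $\hat\nabla^2s(\hat e_0,\hat e_0)=2\kappa r/F-1+O(r)=O(r)$. This proves
(\ref{hess}).
\item We have $rZ=-\frac12(\hat e_0+\hat e_1)$, and $Y,Z,e_2,e_3$ is a frame up
to $\Hor$. So $rX$ has bounded components in the frame $\hat e_\alpha$ whenever
$X$ is a bounded vector field. Now
\[ \hat\Box=\Lambda^{-2}\Box_g+2\hat e_1+\Lambda^{-2}\nabla\log(F/4r),\]
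with $\Lambda^{-2}=O(r)$. Also $\psi/\cosh t$ satisfies an equation of the form
(\ref{wave}) with bounded coefficients. This proves (\ref{ineq}).
\end{itemize}

\section*{Appendix B: The Dirac Equation in the Shell}

For the metric (\ref{flat}), with $b$ running over $x,y,z$, take
\[ \gamma^b=\Gamma^b\otimes\sigma_3,\quad\gamma^w=1\otimes\sigma_1,\qquad
\Gamma^x=\sigma_3,\quad\Gamma^y=-i\sigma_1,\quad\Gamma^z=-\sigma_2 .\]
Let $\psi=e^{-iEw}\varphi\otimes o$ and $D_b=\partial_b-ia_b$. After
multiplication by $1\otimes\sigma_3$, equation (\ref{dirac}) reads
\[ \Gamma^bD_b\varphi\otimes o=\varphi\otimes(m\sigma_3-E\sigma_2)o .\]
Choose $o$ to be an eigenvector of $m\sigma_3-E\sigma_2$ with eigenvalue $M$.
Since $\partial_\xi=\partial_y+\partial_z$ and
$\partial_\eta=\partial_y-\partial_z$, the equation becomes
\[ \begin{pmatrix}D_x&-iD_\eta\\-iD_\xi&-D_x\end{pmatrix}\varphi=M\varphi .\]
For $\varphi=(u,v)$ independent of $\xi$, this is (\ref{red}).

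Now let $m=0$, $E\neq0$ and $A=0$, and replace $dw$ by $dw+B$. The orthonormal
frame $\partial_w$, $\partial_b-B_b\partial_w$ is divergence free, and its only
non-zero brackets are $-(dB)_{bc}\partial_w$. The Dirac operator is therefore
\[ \gamma^b(\partial_b-B_b\partial_w)+\gamma^w\partial_w
\pm\tfrac18(dB)_{bc}\gamma^b\gamma^c\gamma^w ,\]
where the sign will not matter. After multiplication by $1\otimes\sigma_3$, the
last term is $\pm\frac i8(dB)_{bc}\Gamma^b\Gamma^c\otimes\sigma_2$. Here
$\sigma_2o=\pm o$, because $m=0$, and $\Gamma^x\Gamma^y\Gamma^z=-1$. So we
recover (\ref{red}) with the real potential
\[ a=-EB\pm\tfrac14*dB,\]
where $*$ is the Hodge operator of $dx^2+dz^2-dy^2$. This operator sends
$dx\wedge d\xi$, $d\eta\wedge d\xi$ and $dx\wedge d\eta$ to non-zero real
multiples of $d\xi$, $dx$ and $d\eta$ respectively. Taking components gives
(\ref{KK}).

\end{document}
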